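\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Asymptotics of the deformed higher order Airy-kernel determinants\\
from a pair of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the large gap asymptotics of
$\det(I-\rho^2\mathcal K_{n,x})$, $0\le\rho<1$, where $\mathcal K_{n,x}$ is the
higher order Airy operator on $L^2(x,+\infty)$. The result, including its
constant term, is due to Xia, Hao, Xu, Zhang and Zhao. We write the logarithmic
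derivative of the determinant as a trace involving two projections, and compare
it with the trace for a quadratic phase, which is an explicit integral. No
Riemann-Hilbert problem, Painlev\'e equation or parabolic cylinder function is
used. The Barnes $G$-function is obtained from its product formula, so the
classical Airy case is a consequence of the argument and not an input.
\end{abstract}

\section{Introduction}

Fix $n\in\mathbb N$ and $\tau_1,\ldots,\tau_{n-1}\in\R$. The higher order Airy
kernel is
\begin{equation}\label{kernel}
K_n(x,y)=\frac1{(2\pi i)^2}\int_{\gamma_R}\!\dd v\int_{\gamma_L}\!\dd w\,
\frac{e^{(-1)^{n+1}(p(v)-p(w))-xv+yw}}{v-w},\qquad
p(z)=\frac{z^{2n+1}}{2n+1}+\sum_{k=1}^{n-1}\frac{\tau_kz^{2k+1}}{2k+1}.
\end{equation}
Here $\gamma_R$ lies in the right half plane and goes to infinity in the
directions $\pm\frac{n\pi}{2n+1}$, $\gamma_L$ is its mirror image in the
imaginary axis, and both are oriented upwards. For $n=1$ this is the Airy kernel.
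Kernels with $n>1$ appear in the momentum statistics of trapped fermions
\cite{LMS}. Writing $\mathcal K_{n,x}$ for the operator with kernel $K_n$ on
$L^2(x,+\infty)$, we consider
\begin{equation}\label{F}
F_n(x;\rho)=\det(I-\rho^2\mathcal K_{n,x}),\qquad 0\le\rho<1 .
\end{equation}
If each point of the determinantal process with kernel $K_n$ is kept
independently with probability $\rho^2$, then $F_n(x;\rho)$ is the probability
that none remains to the right of $x$. Cafasso, Claeys and Girotti \cite{CCG}
expressed $F_n$ through the Painlev\'e II hierarchy.

For $n=1$, the expansion of $F_n$ as $x\to-\infty$ was conjectured, with its
constant, in \cite{BCI}, and proved by Riemann-Hilbert (RH) methods in
\cite{BB,BIP}. The general case is \cite[Theorem 2.3]{XHXZZ}. The proof there
carries a nonlinear steepest descent analysis, with parabolic cylinder
parametrices, to second order. A differential identity in $x$ gives the expansion
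up to a constant. A longer analysis of a differential identity in $\rho$ shows
that the remaining unknown does not depend on $n$ or the $\tau_k$, and its value
is then taken from \cite{BB,BIP}.

Our aim is to prove this theorem directly. After a Fourier transform,
$\mathcal K_{n,x}$ becomes $PQP$, where $P$ is the Hardy projection,
$Q=e^{-itg}(I-P)e^{itg}$, $t$ is large and $g$ has two stationary points. Near
each of them a change of variable makes $g$ exactly quadratic, and it alters $P$
only by a trace class operator. In a trace containing such a factor, $Q$ may be
replaced by multiplication by the indicator function of $\{g'<0\}$. Both the
quadratic model and this multiplication model reduce to one convolution operator.

The ingredients have a history. The algebra of two projections goes back at least
to Halmos \cite{Halmos}. Mellin diagonalization is used for trace asymptotics by
Landau and Widom \cite{LW}, and separating singularities modulo trace class
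operators is the idea of Basor's localization theorem \cite{Basor}; see also
\cite{BW83}. The closest work in method is that of Basor and Widom \cite{BW99},
who treat Airy determinants with \emph{smooth} symbols by pairing trace class
operators with strongly convergent ones. Recently, Ma and Zheng \cite{MZ} used a
normal form and a Hardy model to find the leading logarithmic term of such traces
for Schr\"odinger operators. Neither paper gives the constant term produced by a
jump, which is the issue here.

\section{Main results}

Put
\begin{equation}\label{ak}
q(z)=(-1)^np'(iz)=z^{2n}+\sum_{j=1}^{n-1}(-1)^{n+j}\tau_jz^{2j},\qquad
a_0=1,\quad a_k=\frac1{2k-1}\Res_{z=\infty}q^{\frac{2k-1}{2n}}(z),
\end{equation}
where $q^{\frac1{2n}}(z)\sim z$ at infinity. With $G$ the Barnes $G$-function, let
\begin{equation}\label{beta}
\beta=-\frac1\pi\ln(1-\rho^2),\qquad
C_0=G\Big(1+\frac{i\beta}2\Big)G\Big(1-\frac{i\beta}2\Big).
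\end{equation}

\begin{thm}[{\cite[Theorem 2.3]{XHXZZ}}]\label{main}
As $x\to-\infty$, uniformly for $\rho$ in compact subsets of $[0,1)$,
\begin{equation}\label{eq:main}
F_n(x;\rho)=C_0(8n)^{\frac{\beta^2}4}|x|^{\frac{(2n+1)\beta^2}{8n}}
\exp\Bigg(-\beta\sum_{k=0}^n\frac{2na_k}{1+2(n-k)}|x|^{\frac{1+2(n-k)}{2n}}\Bigg)
\Big[1+O\big(|x|^{-\frac1{2n}}\big)\Big].
\end{equation}
\end{thm}

We obtain this by expanding a closed formula, which has a smaller error term. For
large $|x|$, let $z_0$ be the positive solution of $q(z_0)=|x|$.

\begin{thm}\label{closed}
Fix $0<s<\frac12$. As $x\to-\infty$, uniformly for $\rho$ in compact subsets of
$[0,1)$,
\begin{equation}\label{eq:closed}
\ln F_n(x;\rho)=-\beta\int_0^{z_0}(|x|-q(z))\dd z
+\frac{\beta^2}4\ln\big(4z_0^2q'(z_0)\big)+\ln C_0
+O\big(|x|^{-\frac{2n+1}{2n}s}\big).
\end{equation}
\end{thm}

\begin{rem}
The paper \cite{XHXZZ} also contains pointwise asymptotics of the Painlev\'e
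transcendents and results for $\rho>1$. We neither use nor reprove those. Apart
from basic facts on Fourier integrals and traces, the results we quote are listed
in Appendix \ref{app}.
\end{rem}

In Section \ref{sec:proj} we express the logarithmic derivative of $F_n$ by two
traces and evaluate the first. The second is analysed in Section
\ref{sec:analysis}. The theorems follow in Section \ref{sec:proofs}.

Throughout, $0\le\rho\le\rho_0<1$ and $b=\beta/2$, so that $1-\rho^2=e^{-2\pi b}$.
Constants are independent of $\rho$ and of the large negative number $x$.
Functions are identified with multiplication operators, and $\Pi^\perp=I-\Pi$ for
a projection $\Pi$.

\section{Characterization of $F_n$ by two projections}\label{sec:proj}

Set
\begin{equation}\label{g}
\theta(z)=\int_0^zq(w)\dd w,\qquad t=z_0^{2n+1},\qquad
g(z)=\frac{\theta(z_0z)+xz_0z}{t},\qquad \kappa=g''(1).
\end{equation}
Then $g$ is an odd real polynomial with $g'(\pm1)=0$. Its coefficients differ by
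$O(|x|^{-1/n})$ from those of $g_*(z)=\frac{z^{2n+1}}{2n+1}-z$. Hence the
polynomial $g'(z)/(z^2-1)$ tends to $1+z^2+\dots+z^{2n-2}$, and $\pm1$ are the
only real stationary points.

Let $X=-i\frac{\mathrm d}{\mathrm dz}$ on $L^2(\R)$, and let $P$ be the projection
onto $X>0$, that is, onto the Hardy space of the upper half plane:
\begin{equation}\label{P}
P\psi(z)=\frac{\psi(z)}2+\frac1{2\pi i}\,\mathrm{p.v.}\!\int_\R\frac{\psi(w)}{w-z}\dd w .
\end{equation}
Define
\begin{equation}\label{ops}
\begin{gathered}
u=e^{itg},\qquad Q=u^*P^\perp u,\qquad K=PQP,\\
B=P+Q-I=P-u^*Pu,\qquad L=B^2,\qquad R=(I-\rho^2L)^{-1}.
\end{gathered}
\end{equation}
Since $B$ is a difference of two projections, $0\le L\le I$ and
$\|R\|\le(1-\rho_0^2)^{-1}$. Finally, let
\begin{equation}\label{f}
f(\lambda)=\lambda-\frac{(1-\rho^2)\lambda}{1-\rho^2\lambda}
=\frac{\rho^2\lambda(1-\lambda)}{1-\rho^2\lambda},\qquad 0\le\lambda\le1 .
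\end{equation}

\begin{pro}\label{diff}
The operators $K$ and $f(L)$ are trace class, and
\begin{equation}\label{eq:diff}
\partial_b\ln F_n(x;\rho)=-2\pi\Tr K+\pi\Tr f(L).
\end{equation}
\end{pro}

\begin{proof}
Insert $\frac1{v-w}=\int_0^\infty e^{-r(v-w)}\dd r$ in \eqref{kernel}, and
substitute $v=-iz$ and $w=iz$ in the two resulting factors. This gives
\[
K_n(x,y)=\int_0^\infty A(x+r)A(y+r)\dd r,\qquad
A(y)=\frac1{2\pi}\int_{\R+ic}e^{i(\theta(z)+yz)}\dd z,
\]
for any $c>0$. The function $A$ is real and decays exponentially at $+\infty$.
Letting $c\to0$ shows that it is the inverse Fourier transform of the tempered
distribution $e^{i\theta}$. So the inverse Fourier transform of $u$ is
$\check u(y)=z_0^{-1}A(x+y/z_0)$. By translation and dilation,
$\mathcal K_{n,x}$ is unitarily equivalent to $\mathcal H^*\mathcal H$, where
$\mathcal H$ has kernel $\check u(y+y')$ on $L^2(0,\infty)$. In Fourier variables
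$\mathcal H$ is $P^\perp uP$, and $(P^\perp uP)^*P^\perp uP=K$. Therefore
$F_n=\det(I-\rho^2K)$ and
\begin{equation}\label{HS}
\Tr K=\int_0^\infty y|\check u(y)|^2\dd y<\infty .
\end{equation}
As $\partial_b\rho^2=2\pi(1-\rho^2)$, we get
$\partial_b\ln F_n=-2\pi\Tr K+2\pi\Tr f(K)$.

Expanding the square gives
\begin{equation}\label{L}
L=PQP+P^\perp Q^\perp P^\perp=QPQ+Q^\perp P^\perp Q^\perp,
\end{equation}
so $L$ commutes with $P$ and $Q$. The operator
$Y=\rho R^{1/2}PQP^\perp=-\rho R^{1/2}PQ^\perp P^\perp$ then satisfies
$YY^*=Pf(L)=f(K)$ and $Y^*Y=P^\perp f(L)$. Hence
\begin{equation}\label{double}
\Tr f(L)=2\Tr f(K)\le2\Tr K,
\end{equation}
and \eqref{eq:diff} follows.
\end{proof}

\begin{lemma}\label{mean}
We have $\pi\Tr K=-tg(1)+O(t^{-1})$.
\end{lemma}

\begin{proof}
Integrating over $y$ in \eqref{HS},
\[
\Tr K=-\frac1{4\pi^2}\int_{\R+i}\!\dd z\int_{\R-i}\!\dd w\,
\frac{e^{it(g(z)-g(w))}}{(z-w)^2}.
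\]
Write $\equiv$ between amplitudes having the same integral against
$e^{it(g(z)-g(w))}$. Two integrations by parts give
\begin{gather*}
\frac1{(z-w)^2}=\frac{\partial_w-\partial_z}2\,\frac1{z-w}
\equiv\frac{it}2\,\frac{g'(z)+g'(w)}{z-w}
=\frac{it}2(\partial_z+\partial_w)\frac{g(z)+g(w)}{z-w}\equiv\frac{t^2}2h(z,w),\\
h(z,w):=(g(z)+g(w))\frac{g'(z)-g'(w)}{z-w}.
\end{gather*}
Since $h$ is a polynomial, the integral is now a sum of products of single
integrals. We may move the contours to $\R$, cut off smoothly at infinity at the
cost $O(t^{-\infty})$, and use stationary phase \eqref{SP}. At $\pm(1,-1)$ the
amplitude $h$ vanishes to third order, because $g$ is odd, so these points
contribute $O(t^{-3})$ to its integral. Each of the points $\pm(1,1)$ has
signature zero and contributes
$\frac{2\pi}{\kappa t}\big(2\kappa g(1)+ic_1t^{-1}+O(t^{-2})\big)$ with $c_1$ real.
Multiply by $-t^2/(8\pi^2)$ and take real parts.
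\end{proof}

\section{Asymptotic analysis of $\Tr f(L)$}\label{sec:analysis}

\subsection{Partition of unity and model phases}

Fix smooth real functions $\chi$ and $\chi_\infty$ with
\begin{equation}\label{partition}
\chi(z)^2+\chi(-z)^2+\chi_\infty(z)^2=1,\qquad
\operatorname{supp}\chi\subset(-\tfrac12,3),\qquad\chi_\infty=0\text{ on }[-2,2].
\end{equation}
We compare $g$ with a quadratic phase on the support of $\chi$, and with a
monotone phase on the support of $\chi_\infty$:
\[
g_0(z)=g(1)+\frac{z^2}2,\qquad g_\infty(z)=g(z)+\vartheta(z).
\]
Here $\vartheta\in C_c^\infty(-2,2)$ is a fixed function with
$(g_*+\vartheta)'>0$ on $\R$. It exists because $g_*(-2)<g_*(2)$, and it makes
$g_\infty'\ge1/C$ for large $|x|$. A subscript $j\in\{0,\infty\}$ on an operator
in \eqref{ops} means that $g$ is replaced by $g_j$.

On $[-\frac12,3]$ let $\eta(z)=\operatorname{sgn}(z-1)\sqrt{2(g(z)-g(1))}$. This
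function is smooth, $\eta'>0$, $\eta'(1)=\sqrt\kappa$ and $g=g_0\circ\eta$. Extend
it to a diffeomorphism of $\R$ equal to the identity outside a fixed compact set.
Since $g\to g_*$, we can do so with $1/\eta'$ and each derivative of $\eta$
bounded uniformly in $x$. Let $U$ be the unitary operator
$U\psi=\sqrt{\eta'}\,\psi\circ\eta$, and put
\[
J_0=\chi U,\qquad J_\infty=\chi_\infty .
\]
Let $E=\mathbf 1_{(-1,1)}$, $E_0=\mathbf 1_{(-\infty,0)}$ and $E_\infty=0$. These
are the indicator functions of the sets where $g'$, $g_0'$ and $g'_\infty$ are
negative. By construction,
\begin{equation}\label{intertwine}
uJ_j=J_ju_j,\qquad EJ_j=J_jE_j,\qquad j\in\{0,\infty\}.
\end{equation}

The monotone model is negligible. For $y>0$, the function $m=tg_\infty'+y$
satisfies $m\ge(t+y)/C$ and $|m^{(k)}(z)|\le Cm(z)(1+|z|)^{-k}$ for $k=1,2$. Two
integrations by parts therefore give $\check u_\infty(y)=O((t+y)^{-2})$. The
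derivations of \eqref{HS} and \eqref{double} apply to $u_\infty$ as well, so
\begin{equation}\label{monotone}
\Tr f(L_\infty)=O(t^{-2}).
\end{equation}

\subsection{The limiting operators}

A superscript $\circ$ indicates that $Q$ is replaced by $E$:
\[
B^\circ=P+E-I,\qquad L^\circ=(B^\circ)^2,\qquad R^\circ=(I-\rho^2L^\circ)^{-1},
\]
and likewise with subscripts. Note that $L_\infty^\circ=P^\perp$, so
$f(L^\circ_\infty)=0$.

\begin{lemma}\label{mellin}
The kernel of $f(L_0^\circ)$ is zero for $zw<0$, and for $zw>0$ it is
\begin{equation}\label{k}
\frac{k(\ln(z/w))}{\sqrt{zw}},\qquad\text{where}\quad
k(\tau)=\frac{1-e^{-ib\tau}}{4\pi i\sinh(\tau/2)},\quad k(0)=\frac b{2\pi}.
\end{equation}
The kernel of $f(L^\circ)$ is continuous for $z,w\ne\pm1$, and equals
$\frac b{2\pi}\frac2{|z^2-1|}$ on the diagonal.
\end{lemma}

\begin{proof}
As in \eqref{L}, $L_0^\circ=E_0PE_0+E_0^\perp P^\perp E_0^\perp$. By \eqref{P},
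the unitary change of variable $z\mapsto\ln|z|$ turns each of the two blocks into
convolution with $\frac12\delta(\tau)+\mathrm{p.v.}\frac1{4\pi i\sinh(\tau/2)}$.
The Fourier transform of this distribution is
$\lambda(\xi)=\frac12-\frac12\tanh\pi\xi=(1+e^{2\pi\xi})^{-1}$. By \eqref{f},
\[
f(\lambda(\xi))=\lambda(\xi)-\lambda(\xi+b),
\]
which gives \eqref{k}. The unitary operator
$\psi\mapsto\frac{\sqrt2}{z+1}\psi\big(\frac{z-1}{z+1}\big)$ commutes with $P$, by
\eqref{P}, and conjugates $E_0$ to $E$. This gives the last statement.
\end{proof}

We next estimate the effect of replacing $Q$ by $E$. Fix $0<s<\frac12$ and let
$\Lambda=(I+X^2)^{s/2}$. Call a family of operators \emph{regular} if it and its
adjoint are uniformly bounded on $L^2$ and on the Sobolev space $H^s$. Write
$T\approx T^\circ$ if $T^\circ$ is regular and
\begin{equation}\label{approx}
\|\Lambda^{-l}(T-T^\circ)\Lambda^{-m}\|\le Ct^{-(l+m)s/2},\qquad l,m\in\{0,1\}.
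\end{equation}
This relation is preserved by sums. It is also preserved by products, because
\[
T_1T_2-T_1^\circ T_2^\circ=(T_1-T_1^\circ)T_2^\circ+T_1^\circ(T_2-T_2^\circ)
+(T_1-T_1^\circ)(T_2-T_2^\circ).
\]

\begin{lemma}\label{limit}
For each of the phases $g$, $g_0$, $g_\infty$, we have $B\approx B^\circ$ and
$R\approx R^\circ$.
\end{lemma}

\begin{proof}
We omit subscripts. Let $Z=\{\pm1\}$ for the first phase and $Z=\{0\}$ for the
other two, and let $d(z)=\operatorname{dist}(z,Z)$. In all three cases
$|g'|\ge d/C$ and $|g''|\le C|g'|/d$. The projection $P$ is regular, and so is
$E$ by Appendix \ref{app}(c).

Put $\Delta=B-B^\circ=QE^\perp-Q^\perp E$, and let
$\psi\in C_c^\infty(\R\setminus Z)$. By Plancherel's theorem,
$\sqrt{2\pi}\|QE^\perp\psi\|$ and $\sqrt{2\pi}\|Q^\perp E\psi\|$ are the
$L^2(0,\infty)$ norms of
\[
I_\pm(y)=\int_{\pm g'>0}e^{i(tg(z)\pm yz)}\psi(z)\dd z .
\]
The derivative of the phase has modulus $t|g'|+y$, so one integration by parts
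gives
\[
|I_\pm(y)|\le C\int_\R\frac{|\psi'(z)|+|\psi(z)|/d(z)}{t\,d(z)+y}\dd z .
\]
The line splits into at most four intervals on which $d$ can be taken as the
variable. The inequalities of Hilbert and Hardy now give
$\|\Delta\psi\|\le Ct^{-1/2}\|\psi'\|$. By Appendix \ref{app}(c),
$\||\Delta|^s\Lambda^{-1}\|\le Ct^{-s/2}$. Since $\|\Delta\|\le1$ and $2s<1$, we
can write $\Delta=|\Delta|^s\Delta_1|\Delta|^s$ with $\|\Delta_1\|\le1$. Thus
$B\approx B^\circ$, and hence $L\approx L^\circ$.

To see that $R^\circ$ is regular we use the classical scalar Wiener-Hopf
factorization. For $r=\pm\rho$,
\[
I+rB^\circ=\alpha_+P+\alpha_-P^\perp,\qquad\alpha_+=1+rE,\qquad\alpha_-=1-r+rE,
\]
and $(1-r)\alpha_+/\alpha_-=e^{-2\pi bE}$. Let $\omega(z)$ be
$\big(\frac{z-1}{z+1}\big)^{-ib}$, $z^{-ib}$ or $1$ in the three cases, with
principal branches. It is bounded and analytic off $\R$, so its boundary values
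$\omega_+$ and $\omega_-$ preserve the ranges of $P$ and $P^\perp$ respectively.
Also $\omega_+/\omega_-=e^{2\pi bE}$, that is,
$(1-r)\alpha_+\omega_+=\alpha_-\omega_-$. Multiplying out, we find
\[
(I+rB^\circ)^{-1}=\big((1-r)\omega_+P+\omega_-P^\perp\big)(\alpha_-\omega_-)^{-1}.
\]
Each function here is bounded, with derivative $O(1/d)$ off $Z$, and so is regular
by Appendix \ref{app}(c). Therefore
$R^\circ=(I+\rho B^\circ)^{-1}(I-\rho B^\circ)^{-1}$ is regular. Finally, $R$ is
uniformly bounded on $L^2$, and
\[
R-R^\circ=\rho^2R^\circ(L-L^\circ)R^\circ
+\rho^4R^\circ(L-L^\circ)R(L-L^\circ)R^\circ .
\]
Hence $R\approx R^\circ$.
\end{proof}

\subsection{Comparison with the models}

\begin{lemma}\label{compare}
For $j\in\{0,\infty\}$ the operator $D_j=f(L)J_j-J_jf(L_j)$ is trace class, and
\begin{align}
\Tr J_0^*D_0&=\frac b\pi\int_\R\chi^2\Big(\frac2{|z^2-1|}-\frac{\eta'}{|\eta|}\Big)\dd z
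+O(t^{-s}),\label{D0}\\
\Tr J_\infty^*D_\infty&=\frac b\pi\int_\R\chi_\infty^2\,\frac2{|z^2-1|}\dd z
+O(t^{-s}).\label{Dinf}
\end{align}
\end{lemma}

\begin{proof}
Write $J=J_j$ and $S=PJ-JP$. The operators $U$, $J$ and their adjoints are
uniformly bounded on $L^2$ and $H^1$, hence regular. By \eqref{P}, the kernels of
$2\pi i\,SU^*$ for $j=0$ and of $2\pi i\,S$ for $j=\infty$ are
\[
\frac{\chi(w)}{w-z}-\frac{\chi(z)\sqrt{\eta'(z)\eta'(w)}}{\eta(w)-\eta(z)}
\qquad\text{and}\qquad\frac{\chi_\infty(w)-\chi_\infty(z)}{w-z}.
\]
Both are smooth, vanish when $\min(|z|,|w|)\ge3$, and are $O((1+|z|+|w|)^{-1})$
together with each derivative. Split such a kernel smoothly into a part supported
in $|z|\le4$ and a part supported in $|w|\le4$. Expand each part in a Fourier
series on $[-5,5]$ in its bounded variable, and multiply by a fixed cutoff in
$C_c^\infty(-5,5)$ equal to $1$ on $[-4,4]$. The coefficients, as functions of the
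other variable, decrease rapidly in $H^1$. Consequently
\begin{equation}\label{S}
S=\sum_m\langle\,\cdot\,,\tilde\psi_m\rangle\psi_m,\qquad
\sum_m\|\psi_m\|_{H^s}\|\tilde\psi_m\|_{H^s}\le C .
\end{equation}

For an operator $V$, put
\[
\Phi(V)=BV+VB_j-(1-\rho^2)R(BV+VB_j)R_j .
\]
By the first formula in \eqref{f}, $D_j=\Phi(BJ-JB_j)$. By \eqref{intertwine},
$BJ-JB_j=S-u^*Su_j$. So $D_j$ is trace class. Define $\Phi^\circ$ in the same way
from the limiting operators. Since $B^\circ J-JB_j^\circ=S$, we have
$\Phi^\circ(S)=f(L^\circ)J-Jf(L_j^\circ)$.

Let a bar denote complex conjugation of an operator,
$\overline T\psi=\overline{T\bar\psi}$. From $\overline P=P^\perp$ and
$\overline J=J$ we get $\overline S=-S$, $\overline B=uBu^*$ and
$\overline{B_j}=u_jB_ju_j^*$. Thus $\Phi(-u^*Su_j)=u^*\,\overline{\Phi(S)}\,u_j$.
Since $J^*u^*=u_j^*J^*$, it follows that
\[
\Tr J^*D_j=2\operatorname{Re}\Tr J^*\Phi(S).
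\]
Each of the four terms of $\Phi(S)$ has the form $T_1ST_2$, and contributes
$\sum_m\langle T_2J^*T_1\psi_m,\tilde\psi_m\rangle$ to the last trace. By Lemma
\ref{limit}, $T_2J^*T_1\approx T_2^\circ J^*T_1^\circ$. Using \eqref{approx} with
both exponents equal to $1$, together with \eqref{S}, we obtain
\[
\Tr J^*D_j=2\operatorname{Re}\Tr\big(J^*f(L^\circ)J-J^*Jf(L_j^\circ)\big)+O(t^{-s}).
\]
The operator on the right is trace class. By Lemma \ref{mellin}, its kernel is
continuous for $z,w\neq0$. Its trace is therefore the limit, as $\epsilon\to0$,
of the integral of the diagonal over $\epsilon\le|z|\le1/\epsilon$. The diagonal
values in Lemma \ref{mellin} give \eqref{Dinf} and, after the change of variable
$\eta$, also \eqref{D0}. The integrand in \eqref{D0} is bounded, because the two
singularities at $z=1$ cancel.
\end{proof}

\subsection{The quadratic model}

Let $\varphi=J_0^*J_0=\chi^2\circ\eta^{-1}$. This function stays in a bounded
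subset of $C_c^\infty(\R)$ and equals $1$ near $0$. The operator
$\varphi f(L_0)=J_0^*f(L)J_0-J_0^*D_0$ is trace class. Its trace is the source of
both the logarithm and the Barnes function.

\begin{lemma}\label{model}
Let $\fp(\varphi)=\lim_{\epsilon\to0}\big(\int_{|z|>\epsilon}\varphi(z)\frac{\mathrm dz}{|z|}+2\ln\epsilon\big)$.
Then
\begin{equation}\label{eq:model}
\pi\Tr\varphi f(L_0)=b\big(\ln t+\fp(\varphi)\big)+\tfrac12\partial_b\ln C_0+O(t^{-1/2}).
\end{equation}
\end{lemma}

\begin{proof}
The operator $Q_0$ is the projection onto $X+tz<0$. The unitary operator
$W=e^{iX^2/(2t)}$ commutes with $P$ and satisfies $WzW^*=z+X/t$. Hence
$Q_0=WE_0W^*$ and $L_0=WL_0^\circ W^*$, so that
\[
\Tr\varphi f(L_0)=\Tr\big(W^*\varphi W\,f(L_0^\circ)\big).
\]
Up to a unimodular constant, $W$ has kernel $\sqrt{t/2\pi}\,e^{-it(z-w)^2/2}$.
Therefore
\[
(W^*\varphi W)(w,z)=t\,e^{it(w^2-z^2)/2}\,\hat\varphi(t(w-z)),\qquad
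\hat\varphi(y)=\frac1{2\pi}\int_\R\varphi(z)e^{-iyz}\dd z,\qquad\int_\R\hat\varphi=1.
\]
Multiply by the kernel \eqref{k} and integrate over $zw>0$, in the variables
$\tau=\ln(z/w)$ and $y=t(w-z)$. Since
$\frac{t\,\mathrm dz\,\mathrm dw}{\sqrt{zw}}=\frac{\mathrm dy\,\mathrm d\tau}{2|\sinh(\tau/2)|}$
and $w+z=-\frac yt\coth\frac\tau2$, we get the exact formula
\begin{equation}\label{exact}
\Tr\varphi f(L_0)=\int_\R\frac{k(\tau)}{2|\sinh(\tau/2)|}\,
\Theta\big(2t\tanh\tfrac\tau2\big)\dd\tau,\qquad
\Theta(\sigma)=\int_\R\hat\varphi(y)e^{-iy^2/\sigma}\dd y .
\end{equation}
To justify this, first compress the product to $\epsilon\le|w|\le1/\epsilon$. Both
factors become Hilbert-Schmidt, so Fubini's theorem applies, and for fixed $\tau$
the variable $y$ runs over two intervals. Fresnel integrals are bounded and
$\hat\varphi$ has bounded variation, so the integral of
$\hat\varphi(y)e^{-iy^2/\sigma}$ over any interval is $O(|\sigma|^{1/2})$.
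Dominated convergence in $\tau$ then allows $\epsilon\to0$.

With $\sigma=2t\tanh\frac\tau2$ we have
$\mathrm d\sigma/\sigma=\mathrm d\tau/\sinh\tau$. Thus \eqref{exact} equals
$I_1+I_2$, where
\[
I_1=\frac b{2\pi}\int_{-2t}^{2t}\Theta(\sigma)\frac{\mathrm d\sigma}{|\sigma|},\qquad
I_2=\int_\R\Big(\frac{k(\tau)}{2|\sinh(\tau/2)|}-\frac{k(0)}{|\sinh\tau|}\Big)
\Theta(\sigma)\dd\tau .
\]

For $I_1$ we use the cosine integral
$c(r)=\int_r^\infty\frac{\cos v}v\dd v=-\gamma_E-\ln r+O(r)$, valid for all $r>0$,
where $\gamma_E$ is Euler's constant. Its truncations are $O(1+|\ln r|)$, so we
may interchange integrals to obtain
\[
I_1=\frac b\pi\int_\R\hat\varphi(y)\,c\Big(\frac{y^2}{2t}\Big)\dd y,\qquad
\int_{|z|>\epsilon}\varphi(z)\frac{\mathrm dz}{|z|}
=2\int_\R\hat\varphi(y)\,c(\epsilon|y|)\dd y .
\]
The second identity gives
$\fp(\varphi)=-2\gamma_E-2\int\hat\varphi(y)\ln|y|\dd y$. The first then gives
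\begin{equation}\label{I1}
\pi I_1=b\big(\ln(2t)+\gamma_E+\fp(\varphi)\big)+O(t^{-1}).
\end{equation}

In $I_2$ the bracket is bounded and decays exponentially. Also
$|\Theta(\sigma)-1|\le C|\sigma|^{-1/2}$, because $|e^{iv}-1|\le2|v|^{1/2}$. So
replacing $\Theta$ by $1$ costs $O(t^{-1/2})$. Only the even part of $k$ then
contributes, and
\[
\pi I_2=b\int_0^\infty\Big(\frac\tau{4\sinh^2(\tau/2)}-\frac1{\sinh\tau}\Big)\dd\tau
+\int_0^\infty\frac{\sin b\tau-b\tau}{4\sinh^2(\tau/2)}\dd\tau+O(t^{-1/2}).
\]
The first integrand has the primitive
$\ln\cosh\frac\tau2-\frac\tau2\coth\frac\tau2$. In the second, expand
$\frac1{4\sinh^2(\tau/2)}=\sum_{m\ge1}me^{-m\tau}$. This yields
\begin{equation}\label{I2}
\pi I_2=b(1-\ln2)+\sum_{m\ge1}\Big(\frac{mb}{m^2+b^2}-\frac bm\Big)+O(t^{-1/2}).
\end{equation}
Finally, the Weierstrass product defining $G$ reads
\[
\ln C_0=\ln\big[G(1+ib)G(1-ib)\big]=(1+\gamma_E)b^2
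+\sum_{m\ge1}\Big(m\ln\Big(1+\frac{b^2}{m^2}\Big)-\frac{b^2}m\Big).
\]
Differentiating this in $b$ and adding \eqref{I1} and \eqref{I2}, we obtain
\eqref{eq:model}.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{closed}}

The antiunitary map $\psi(z)\mapsto\overline{\psi(-z)}$ commutes with $P$ and,
since $g$ is odd, with $u$. Hence $\chi(z)^2$ and $\chi(-z)^2$ contribute equally
when we insert \eqref{partition} in $\Tr f(L)$:
\begin{align*}
\Tr f(L)&=2\Tr J_0^*f(L)J_0+\Tr J_\infty^*f(L)J_\infty\\
&=2\Tr\varphi f(L_0)+2\Tr J_0^*D_0+\Tr\chi_\infty^2f(L_\infty)+\Tr J_\infty^*D_\infty .
\end{align*}
The four terms are given by \eqref{eq:model}, \eqref{D0}, \eqref{monotone} and
\eqref{Dinf}. The integral of $\chi^2\eta'/|\eta|$ over $|\eta|>\epsilon$ cancels
the integral in the definition of $\fp(\varphi)$. The cutoffs then add up to $1$
by \eqref{partition} and evenness, and we are left with
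\[
\pi\Tr f(L)=2b\ln t+2b\lim_{\epsilon\to0}
\Big(\int_{z>0,\ |\eta(z)|>\epsilon}\frac{2\dd z}{|z^2-1|}+2\ln\epsilon\Big)
+\partial_b\ln C_0+O(t^{-s}).
\]
Since $\eta'(1)=\sqrt\kappa$, the integral is $2\ln(2\sqrt\kappa/\epsilon)+o(1)$,
and the limit is $\ln(4\kappa)$. By Proposition \ref{diff} and Lemma \ref{mean},
\[
\partial_b\ln F_n(x;\rho)=2tg(1)+2b\ln(4\kappa t)+\partial_b\ln C_0+O(t^{-s}),
\]
uniformly for $0\le\rho\le\rho_0$. At $b=0$ we have $F_n=C_0=1$. Integration gives
\begin{equation}\label{final}
\ln F_n(x;\rho)=\beta tg(1)+\frac{\beta^2}4\ln(4\kappa t)+\ln C_0+O(t^{-s}).
\end{equation}
By \eqref{g}, $tg(1)=-\int_0^{z_0}(|x|-q(z))\dd z$ and $\kappa t=z_0^2q'(z_0)$.
This proves \eqref{eq:closed}. \qed

\subsection{Proof of Theorem \ref{main}}

The function $\zeta=q^{\frac1{2n}}(z)$ is odd and conformal near infinity, so its
inverse has the form $z=\zeta+\sum_{k\ge1}c_k\zeta^{1-2k}$. Integrating by parts
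on a large circle,
\[
c_k=\frac1{2\pi i}\oint z\,\zeta^{2k-2}\dd\zeta
=-\frac1{2k-1}\,\frac1{2\pi i}\oint\zeta^{2k-1}\dd z=a_k .
\]
Hence $z_0=\sum_{k\ge0}a_k|x|^{\frac{1-2k}{2n}}$. The quantity
$-tg(1)=|x|z_0-\theta(z_0)$ has derivative $z_0$ with respect to $|x|$. It is an
odd Laurent series in $|x|^{\frac1{2n}}$, so it has no constant term. Therefore
\[
-tg(1)=\sum_{k=0}^n\frac{2na_k}{1+2(n-k)}|x|^{\frac{1+2(n-k)}{2n}}
+O\big(|x|^{-\frac1{2n}}\big).
\]
Moreover $4\kappa t=8n|x|^{\frac{2n+1}{2n}}(1+O(|x|^{-1/n}))$. Insert both
expansions in \eqref{final} and take $s=\frac13$. Since
$t^{-1/3}=O(|x|^{-\frac1{2n}})$ for every $n\ge1$, we arrive at \eqref{eq:main}.
\qed

\appendix
\section{Classical facts used in the proof}\label{app}

\paragraph{(a) Stationary phase} \cite[Theorem 7.7.5]{Hor}.
Let $\phi$ be a smooth real function on $\R^2$ and $h\in C_c^\infty(\R^2)$. A
nondegenerate critical point of $\phi$ contributes
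\begin{equation}\label{SP}
\frac{2\pi\,e^{it\phi+\frac{i\pi}4\operatorname{sgn}\phi''}}{t\,|\det\phi''|^{1/2}}
\big(h+ic_1t^{-1}+O(t^{-2})\big)
\end{equation}
to $\int he^{it\phi}$, all functions being evaluated at that point. Here $c_1$ is
a real linear combination of the derivatives of $h$ of order at most two. The
error is uniform under small smooth perturbations of $\phi$ and $h$.

\paragraph{(b) The inequalities of Hilbert and Hardy} \cite[Theorems 316 and 327]{HLP}.
The kernel $1/(z+y)$ has norm $\pi$ on $L^2(0,\infty)$. By scaling, $1/(tz+y)$ has
norm $\pi t^{-1/2}$. Next, let $Z\subset\R$ be finite and nonempty,
$d=\operatorname{dist}(\cdot,Z)$, and $H^1_Z=\{\psi\in H^1(\R):\psi|_Z=0\}$. This
space is the closure of $C_c^\infty(\R\setminus Z)$ in $H^1$. Hardy's inequality
gives $\|\psi/d\|\le2\|\psi'\|$ for $\psi\in H^1_Z$.

\paragraph{(c) Interpolation.}
Let $N$ be the positive self-adjoint operator on $L^2(\R)$ with domain $H^1_Z$ and
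$\|N\psi\|=\|\psi\|_{H^1}$. For $0<s<\frac12$, the interpolation space
$[L^2,H^1_Z]_s=\operatorname{Dom}N^s$ is $H^s(\R)$, with equivalent norms
\cite[Chapter 1, Theorems 11.1, 11.4 and 11.6]{LM}. We use two consequences.

First, suppose that $|m|\le C$ and $|m'|\le C/d$ off $Z$. Then multiplication by
$m$ is bounded on $L^2$, on $H^1_Z$ by (b), and hence on $H^s$.

Second, suppose that $\Delta$ is bounded and self-adjoint, with
$\|\Delta\psi\|\le\varepsilon\|N\psi\|$ on $H^1_Z$. The Heinz inequality
\cite{Heinz} gives $\||\Delta|^s\psi\|\le\varepsilon^s\|N^s\psi\|$, and hence
$\||\Delta|^s\psi\|\le C\varepsilon^s\|\psi\|_{H^s}$.

\begin{thebibliography}{99}

\bibitem{Basor} E. L. Basor, A localization theorem for Toeplitz determinants,
Indiana Univ. Math. J. 28 (1979), 975--983.

\bibitem{BW83} E. L. Basor and H. Widom, Toeplitz and Wiener-Hopf determinants
with piecewise continuous symbols, J. Funct. Anal. 50 (1983), 387--413.

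\bibitem{BW99} E. L. Basor and H. Widom, Determinants of Airy operators and
applications to random matrices, J. Stat. Phys. 96 (1999), 1--20.

\bibitem{BCI} A. Bogatskiy, T. Claeys and A. Its, Hankel determinant and
orthogonal polynomials for a Gaussian weight with a discontinuity at the edge,
Comm. Math. Phys. 347 (2016), 127--162.

\bibitem{BB} T. Bothner and R. Buckingham, Large deformations of the Tracy-Widom
distribution I: non-oscillatory asymptotics, Comm. Math. Phys. 359 (2018),
223--263.

\bibitem{BIP} T. Bothner, A. Its and A. Prokhorov, On the analysis of incomplete
spectra in random matrix theory through an extension of the Jimbo-Miwa-Ueno
differential, Adv. Math. 345 (2019), 483--551.

\bibitem{CCG} M. Cafasso, T. Claeys and M. Girotti, Fredholm determinant solutions
of the Painlev\'e II hierarchy and gap probabilities of determinantal point
processes, Int. Math. Res. Not. (2021), 2437--2478.

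\bibitem{Halmos} P. R. Halmos, Two subspaces, Trans. Amer. Math. Soc. 144 (1969),
381--389.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, Inequalities, 2nd ed.,
Cambridge University Press, 1952.

\bibitem{Heinz} E. Heinz, Beitr\"age zur St\"orungstheorie der Spektralzerlegung,
Math. Ann. 123 (1951), 415--438.

\bibitem{Hor} L. H\"ormander, The Analysis of Linear Partial Differential
Operators I, 2nd ed., Springer, 1990.

\bibitem{LW} H. J. Landau and H. Widom, Eigenvalue distribution of time and
frequency limiting, J. Math. Anal. Appl. 77 (1980), 469--481.

\bibitem{LMS} P. Le Doussal, S. N. Majumdar and G. Schehr, Multicritical edge
statistics for the momenta of fermions in nonharmonic traps, Phys. Rev. Lett. 121
(2018), 030603.

\bibitem{LM} J.-L. Lions and E. Magenes, Non-Homogeneous Boundary Value Problems
and Applications I, Springer, 1972.

\bibitem{MZ} P. Ma and D. Zheng, Widom asymptotics for spatial compressions of
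Schr\"odinger spectral projections, arXiv:2610.29076.

\bibitem{XHXZZ} J. Xia, Y.-F. Hao, S.-X. Xu, L. Zhang and Y.-Q. Zhao, Asymptotics
of the deformed higher order Airy-kernel determinants and applications,
arXiv:2306.14835.

\end{thebibliography}

\end{document}
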